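\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Mimicking self-similar processes with a two-sided clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fan, Hamza and Klebaner: every
subordinator turns a self-similar Markov process into another one with the same
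exponent and marginal distributions, and one equation for the Laplace exponent
ensures that martingales are turned into martingales. We define the new process
by a single formula, using a two-sided random clock that shows time $1$ at time
$1$. By self-similarity, the Markov and martingale properties need only be
checked at that instant, where they are inherited from the original process. The
proof needs neither the Chapman--Kolmogorov equations nor an extension theorem,
and its martingale part does not use the Markov property. We finish with some
path properties and two examples.
\end{abstract}

\section{Introduction}

A martingale is far from being determined by its marginals, that is, by its
one-dimensional distributions. Kellerer \cite{Kel72} characterised the families
of laws that can occur as marginals. Explicit martingales fitting such families
were found by Madan and Yor \cite{MY02}, Hirsch \textit{et al}.\ \cite{HPRY11}
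and Hobson \cite{Hob16}, among others. The subject owes much to finance: the
prices of call options determine exactly the marginals of the underlying
martingale, so two martingales with the same marginals are two models that these
prices cannot tell apart.

Here the martingale is given, and one looks for others that mimic it, in the
sense of sharing its marginals. Hamza and Klebaner \cite{HK07} found a family of
Markov martingales mimicking Brownian motion. Continuous examples are due to
Albin \cite{Alb08} and Oleszkiewicz \cite{Ole08}, and continuous Markov examples
to Beiglb\"ock \textit{et al}.\ \cite{BLPS21}. Fan, Hamza and Klebaner
\cite[Theorem 2.1]{FHK15} extended the result of \cite{HK07} to all self-similar
Markov processes. Our purpose is to simplify the proof of their theorem.

There are two constructions in \cite{FHK15}. The first randomises the transition
function of the given process $Z$, verifies the Chapman--Kolmogorov equations
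and the scaling relation for the new kernels, and applies Kolmogorov's extension
theorem. The second time-changes $Z$ on each half-line $[\e^{-a},\infty)$,
checks that the resulting laws are consistent, and again applies the extension
theorem. It then derives the Markov property from four lemmas on transformations
of Markov processes, one of which is the subordination theorem. Fan's thesis
\cite{Fan} takes the same two approaches and also treats some non-Markov
processes. We know of no other proof.

We instead write the whole process down at once:
\[
X_t=(t/T_t)^{\kappa}Z_{T_t},\qquad T_t=\exp(\zeta_{\ln t}),\qquad t>0,
\]
where $\kappa$ is the exponent of $Z$ and $\zeta$ is a two-sided subordinator.
Since $T_1=1$, we have $X_1=Z_1$, and at time $1$ the past and the future of $X$
are read from the past and the future of $Z$ by two independent halves of the
clock. The Markov and martingale properties at time $1$ therefore pass from $Z$
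to $X$. As $X$ is self-similar, no other positive time has to be examined.

The formula combines Lamperti's transformation \cite{Lam62} with Bochner's
subordination \cite{Boc49}, although we use no theorem about either. Its
one-sided form is in \cite[Proposition 2.3]{FHK15}, where the use of
subordination is credited to Bertoin and the treatment of time $0$ to
\cite{Ole08}. The random rescaling in our Proposition~\ref{P:scaling} is also
taken from the proof of that result. The two-sided form is considered and
rejected in \cite[Remark 2.2]{FHK15}. What we add is that it does work, and that
conditioning at the instant where the clock is pinned replaces the rest of
either construction.

Our setting is that of \cite{FHK15}. The symbol $\eqd$ stands for equality of
finite-dimensional distributions. The process $Z=(Z_t)_{t\ge0}$ is real-valued,
c\`adl\`ag and $\kappa$-self-similar for some $\kappa>0$:
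\[
(Z_{ct})_{t\ge0}\eqd(c^\kappa Z_t)_{t\ge0},\qquad c>0.
\]
In particular $Z_0=0$. The Markov and martingale properties of a process refer
to its natural filtration, which for $Z$ is denoted by $(\F_t)$. A transition
function of $Z$ is a jointly measurable family of probability kernels such that
$\PP(Z_t\in A\mid\F_s)=P(s,t,Z_s,A)$ for $s\le t$ and Borel sets $A$. As in
\cite{FHK15}, it is taken to obey the scaling relation
\begin{equation}\label{E:P}
P(cs,ct,c^\kappa x,c^\kappa A)=P(s,t,x,A),\qquad c>0.
\end{equation}
We need $P$ only to write down the transition function of $X$.

Section~\ref{S:scheme} contains the complete proof. Sections~\ref{S:prop}
and~\ref{S:ex} record some consequences of having an explicit formula.

\section{Mimicking scheme}\label{S:scheme}

Let $\psi$ be the Laplace exponent of a subordinator. Take two copies
$\zeta^1,\zeta^2$ of this subordinator, with $\zeta^1$, $\zeta^2$ and $Z$
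independent, and set
\[
\zeta_a=\begin{cases}\zeta^1_a,&a\ge0,\\ -\zeta^2_{(-a)-},&a<0,\end{cases}
\qquad\qquad T_t=\exp(\zeta_{\ln t}),\quad t>0.
\]
(The left limit only serves to make $T$ right-continuous.) The clock $T$ is
positive and non-decreasing, $T_1=1$, and
\begin{equation}\label{E:indep}
(T_u)_{0<u\le1},\quad (T_u)_{u\ge1}\quad\text{and}\quad Z
\quad\text{are independent.}
\end{equation}
For $t\ge1$, let $R_t=1/T_t$ and let $G_t$ be its law, a probability measure on
$(0,1]$. By the definition of a Laplace exponent,
$\E[R_t^\kappa]=t^{-\psi(\kappa)}$.

\begin{lemma}\label{L:clock}
For every $c>0$, $(T_{ct}/T_c)_{t>0}\eqd(T_t)_{t>0}$.
\end{lemma}

\begin{proof}
The increments of $\zeta$ over disjoint intervals are independent, and an
increment over an interval of length $h$ has the law of $\zeta^1_h$. This is
clear on each half-line, and follows in general by splitting at $0$. Hence
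$(\zeta_{a+\ln c}-\zeta_{\ln c})_{a\in\mathbb R}$ and
$(\zeta_a)_{a\in\mathbb R}$ have the same joint laws of increments. Both vanish
at $a=0$, so they have the same law.
\end{proof}

Define
\begin{equation}\label{E:X}
X_0=0,\qquad X_t=(t/T_t)^\kappa Z_{T_t},\quad t>0,
\end{equation}
and let $(\G_t)$ be the natural filtration of $X$.

\begin{proposition}\label{P:scaling}
The process $X$ is $\kappa$-self-similar and has the marginals of $Z$.
\end{proposition}

\begin{proof}
Fix $c>0$ and put $T'_t=T_{ct}/T_c$. Condition on $T$ and apply the
self-similarity of $Z$ with the factor $T_c$. This gives
\[
(X_{ct})_{t>0}
=\Bigl(\Bigl(\frac{ct}{T_cT'_t}\Bigr)^{\kappa}Z_{T_cT'_t}\Bigr)_{t>0}
\eqd\bigl(c^\kappa(t/T'_t)^\kappa Z_{T'_t}\bigr)_{t>0}
\eqd(c^\kappa X_t)_{t>0},
\]
the last step because $T'$ is a copy of $T$ independent of $Z$. Since $X_1=Z_1$,
it follows that $X_t\eqd t^\kappa Z_1\eqd Z_t$.
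\end{proof}

The following statement contains Theorem 2.1 of \cite{FHK15}.

\begin{theorem}\label{T:main}
Let $Z$ be $\kappa$-self-similar and let $\psi$ be the Laplace exponent of any
subordinator. The process $X$ in \eqref{E:X} starts from $0$, is
$\kappa$-self-similar and has the marginals of $Z$. In addition:
\begin{enumerate}
\item[\textup{(i)}] If $Z$ is Markov, then so is $X$. If $P$ is a transition
function of $Z$, then one for $X$ is given by
$\widetilde P(0,t,0,A)=P(0,t,0,A)$ and
\[
\widetilde P(s,t,x,A)
=\E\bigl[P\bigl(R_{t/s}t,\,t,\,(t/s)^\kappa R_{t/s}^\kappa x,\,A\bigr)\bigr],
\qquad 0<s\le t.
\]
\item[\textup{(ii)}] If $Z$ is a martingale, Markov or not, then
\begin{equation}\label{E:mart}
\E[X_t\mid\G_s]=(t/s)^\kappa\,\E[R_{t/s}^\kappa]\,X_s
=(t/s)^{\kappa-\psi(\kappa)}X_s,\qquad 0<s\le t,
\end{equation}
and $X$ is a martingale when $\psi(\kappa)=\kappa$, that is, when
$\E[R_{t/s}^\kappa]=(s/t)^\kappa$ for all $0<s\le t$.
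\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{P:scaling}. Parts (i) and (ii) concern
the conditional law of $X_t$ given $\G_s$. For $s=0$ this is just the law of
$Z_t$, which is centred if $Z$ is a martingale. For $s>0$, self-similarity of
$X$ allows us to assume that $s=1$; note that $\widetilde P$ inherits
\eqref{E:P} from $P$.

So let $t\ge1$, and put $\HH=\F_1\vee\sigma(T_u:0<u\le1)$. For $u\le1$ we have
$T_u\le1$, and therefore $\G_1\subset\HH$. Also
$X_t=(R_tt)^\kappa Z_{1/R_t}$. Whenever $g(X_t)$ is integrable,
\begin{equation}\label{E:key}
\E[g(X_t)\mid\HH]
=\E\Bigl[\int g\bigl((rt)^\kappa Z_{1/r}\bigr)\,G_t(\dd r)\Bigm|\F_1\Bigr].
\end{equation}
Indeed, by \eqref{E:indep} we may first integrate out $R_t$. What remains is a
function of $Z$ alone, so the independent variables $(T_u)_{0<u\le1}$ may then
be dropped from the conditioning.

(i) Let $g$ be bounded. The integral in \eqref{E:key} is a bounded measurable
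function of the path $(Z_v)_{v\ge1}$. By the Markov property of $Z$ at time $1$,
the right-hand side is a function of $Z_1=X_1$. As $\G_1\subset\HH$, this is the
Markov property of $X$ at time $1$. Taking $g=\mathbf 1_A$, and using Fubini's
theorem and then \eqref{E:P} with $c=rt$, we find
\[
\PP(X_t\in A\mid\G_1)
=\int P\bigl(1,1/r,X_1,(rt)^{-\kappa}A\bigr)\,G_t(\dd r)
=\widetilde P(1,t,X_1,A).
\]

(ii) Since $X_t\eqd Z_t$ is integrable, we may take $g(x)=x$ in \eqref{E:key}
and use Fubini's theorem. As $\E[Z_{1/r}\mid\F_1]=Z_1=X_1$ for $r\in(0,1]$, we
get $\E[X_t\mid\HH]=t^\kappa\,\E[R_t^\kappa]\,X_1$. Conditioning on $\G_1$ gives
\eqref{E:mart} for $s=1$.
\end{proof}

The one-sided processes of \cite[Proposition 2.3]{FHK15} are rescaled pieces of
$X$, so that result follows as well.

\begin{corollary}
For $a\in\mathbb R$ and $t\ge\e^{-a}$, let
$X^{(a)}_t=t^\kappa\exp(-\kappa\zeta^1_{a+\ln t})\,Z_{\exp(\zeta^1_{a+\ln t})}$.
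Then $(X^{(a)}_t)_{t\ge\e^{-a}}\eqd(X_t)_{t\ge\e^{-a}}$.
\end{corollary}

\begin{proof}
We have $X^{(a)}_t=\e^{-\kappa a}X_{\e^at}$, and $X$ is $\kappa$-self-similar.
\end{proof}

\begin{remark}
The objection to a two-sided subordinator in \cite[Remark 2.2]{FHK15} is that,
for $a<0$, the increment $\zeta_0-\zeta_a=-\zeta_a$ is known from the values of
$\zeta$ up to time $a$. This is true, but it does no harm.
Lemma~\ref{L:clock} only needs the increments to be independent of one another.
We condition on past values of $\zeta$ only at $a=0$, and there they are
independent of the future.
\end{remark}

\begin{remark}
By \eqref{E:mart}, the condition $\psi(\kappa)=\kappa$ in (ii) is also
necessary, unless $Z_1=0$ almost surely.
\end{remark}

\begin{remark}
The Chapman--Kolmogorov equations played no part above. For readers who want
them at every starting point, we recall from \cite{FHK15} why they pass from $P$
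to $\widetilde P$. By \eqref{E:P}, the kernels $U_r(x,A)=P(r,1,r^\kappa x,A)$,
$0<r\le1$, satisfy
\[
U_rU_q(x,A)=\int P\bigl(rq,q,(rq)^\kappa x,\dd z\bigr)P(q,1,z,A)=U_{rq}(x,A),
\]
and $\widetilde P(s,t,s^\kappa x,t^\kappa A)=\E[U_{T_s/T_t}(x,A)]$. For
$0<s\le t\le u$, substitute the independent ratios $r=T_s/T_t$ and $q=T_t/T_u$
and take expectations. From time $0$ the equations hold by
Theorem~\ref{T:main}, since $\widetilde P(0,t,0,\cdot)$ is the law of $X_t$.
\end{remark}

\section{Properties}\label{S:prop}

Formula \eqref{E:X} also gives the regularity of the paths; compare
\cite[Proposition 3.1]{FHK15}.

\begin{proposition}
The process $X$ is c\`adl\`ag on $(0,\infty)$ and continuous in probability on
$[0,\infty)$. It is almost surely c\`adl\`ag on $[0,\infty)$ if it is a
martingale, and more generally whenever some c\`adl\`ag process has the same
finite-dimensional distributions.
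\end{proposition}

\begin{proof}
A c\`adl\`ag function composed with a non-decreasing c\`adl\`ag function is
c\`adl\`ag, which gives the first claim. It follows that $\PP(X_t\ne X_{t-})$
vanishes for all but countably many $t>0$. By self-similarity this probability
does not depend on $t$, so it always vanishes. At the origin,
$X_t\eqd t^\kappa Z_1\to0$ in probability.

Let $M_t=\sup_{0<u\le t}|X_u|$. As $M$ is monotone, $X$ is almost surely
right-continuous at $0$ if and only if $M_t\to0$ in probability as
$t\downarrow0$. The supremum may be taken over a countable set, so this
condition depends only on the finite-dimensional distributions. For a martingale
it holds by Doob's inequality,
$\PP(M_t>\varepsilon)\le t^\kappa\E|Z_1|/\varepsilon$.
\end{proof}

\section{Examples}\label{S:ex}

Let $B$ be a Brownian motion independent of $T$.

\subsection{Brownian motion}

For $Z=B$ we have $\kappa=1/2$, and the mimic is
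\[
Y_t=\sqrt{t/T_t}\,B_{T_t}.
\]
By Theorem~\ref{T:main} it is a Markov process, and a martingale exactly when
$\psi(1/2)=1/2$. Given $Y_s=x$, where $0<s\le t$, the variable $Y_t$ is
distributed as
\[
x\sqrt{R_{t/s}\,t/s}+\xi\sqrt{t(1-R_{t/s})},
\]
with $\xi$ standard normal and independent of $R_{t/s}$. We thus obtain the
martingales of \cite{HK07}, on the whole time axis, from one Brownian path and
one clock.

\subsection{Brownian martingales}

Let $h_n$ be the $n$th Hermite polynomial, $n\ge1$, and let
$H_n(x,t)=t^{n/2}h_n(x/\sqrt t)$. Then $Z_t=H_n(B_t,t)$ is an
$(n/2)$-self-similar martingale. It need not be Markov, and for that reason it
receives a separate argument in \cite[Proposition 4.6]{FHK15}.
Theorem~\ref{T:main}(ii) applies to it directly. Since
$c^nH_n(x,t)=H_n(cx,c^2t)$ for $c>0$, its mimic is
\[
X_t=(t/T_t)^{n/2}H_n(B_{T_t},T_t)=H_n(Y_t,t).
\]
Hence $H_n(Y_t,t)$ has the marginals of $H_n(B_t,t)$, and it is a martingale if
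and only if $\psi(n/2)=n/2$.

\end{document}
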